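# The price of confirming hypotheses: lower bounds for the well-founded semantics and Büchi games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kripke–Kleene model of a ground logic program of size N can be computed in linear time. For the well-founded model, no truly subquadratic algorithm has been found since 1989. We give what are, to our knowledge, the first superlinear lower bounds for ordinary programs. They are conditional, and we complement them with unconditional oracle bounds.

1. Detecting unfounded atoms under online rule deletions takes total time N^{2−o(1)}, unless exhaustive search can be beaten for arbitrary Boolean circuits. This is tight.
2. Computing a single well-founded model takes N^{2−ε} evaluations when rules may use monotone external conditions of polylogarithmic arity. This is unconditional and tight.
3. When rules may call a random hash function, the number of calls needed is N^{3/2}, up to logarithmic factors. Substituting a concrete hash function gives a conditional N^{3/2−o(1)} bound for ordinary programs and Büchi games.

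## 1. Introduction

Martin [16] showed that the main semantics of logic programs all arise from forward chaining by adding *contextual hypotheses*: marked body literals may be assumed rather than derived. With no hypotheses one gets the Kripke–Kleene semantics. The well-founded semantics adds hypotheses that end up being confirmed. He also envisaged systems in which users switch hypotheses on and off interactively.

Forward chaining takes linear time [11]. We ask what it costs to confirm and withdraw hypotheses. This is the long-standing question of how fast the well-founded semantics can be computed.

### Previous results

Let a program have n atoms and size N.

- Van Gelder's algorithm takes O(nN) time [19].
- Berman, Schlipf and Franco [4] obtain O(n^{4/3}N^{2/3}+N) when bodies have at most two positive atoms. This is still quadratic for sparse programs.
- With at most one positive atom per body, Lonc and Truszczyński [15] obtain O(n²+N). They also show that, for all programs, everything takes linear time except finding unfounded atoms as rules are deleted.
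- With one body atom, that remaining task is decremental graph reachability, which takes near-linear total time [5].
- For the closely related Büchi games, the best bounds on sparse graphs are quadratic up to a logarithmic factor; see [9]. Conditional lower bounds are known for *generalized* Büchi games [8].
- Parys [18] proved that a nested fixed point needs Ω(n²/log n) evaluations of a single black-box monotone function that reads all n variables. This does not cover systems made of small components.

The usual fine-grained reductions face an obstacle here. Well-founded models have near-linear certificates (compare [7]), and deletions known in advance can be processed in linear time by running them backwards.

### Results

In the **deletion problem**, the rules of a Horn program are deleted online. After each deletion we must report whether every atom is still derivable. This is a special case of:

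- withdrawing hypotheses in Martin's framework;
- unfounded-set propagation along one branch of an answer-set solver;
- maintaining the winning region of a reachability or Büchi game under edge deletions.

Recomputing after each deletion takes O(N²) total time. We allow randomized word-RAM algorithms with error 1/3 per answer. Their error and expected time need only be bounded on deletion sequences fixed in advance. The notation Õ hides polylogarithmic factors.

**Theorem 1.** Let 0<ε<1. Suppose the deletion problem, for programs with at most two atoms per body, can be solved with polynomial preprocessing and total update time O(N^{2−ε}). Let φ(a,b) be any Boolean circuit of size s, counting inputs, and let B be a list of n strings.

(a) If preprocessing also takes O(N^{2−ε}) time, then for any list A of n strings, the statement ∀a∈A ∃b∈B φ(a,b) can be decided with bounded error in time Õ(n^{2−ε/2}s²).

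(b) There is a data structure of size poly(n,s) that decides ∃b∈B φ(a,b), for every query a, in time Õ(n^{1−ε/2}s²).

(c) For some δ>0, satisfiability of circuits with v inputs and size σ can be decided in time 2^{(1−δ)v}poly(σ), given 2^{v/2}poly(σ) bits of advice depending only on v and σ.

Conclusion (a) refutes the Hitting Set conjecture [3]. Conclusion (b) solves partial match in polynomial space and truly sublinear time in every dimension n^{o(1)}; see [12]. Conclusion (c) exponentially speeds up key search against every efficient cipher. If any one of these is impossible, the deletion problem needs N^{2−o(1)} time, including preprocessing. Two body atoms are then quadratically harder than one.

We do not assume ETH or SETH, whose refutations were recently announced (see [10]). To our knowledge, none of (a)–(c) follows from those refutations.

The next two theorems concern computing one well-founded model, with no updates. Gates are defined in Section 2.

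**Theorem 2.** For every ε>0 there are arbitrarily large normal programs, with monotone black-box gates of arity polylog N, on which every bounded-error algorithm for the well-founded model needs Ω(N^{2−ε}) gate evaluations in the worst case.

For such programs Õ(N) evaluations give the Kripke–Kleene model, and Õ(N²) give the well-founded model.

**Theorem 3.**

(a) There are programs with hash gates, samplable in time Õ(N), with the following property. For a random hash function, any algorithm making at most N^{3/2}/polylog N hash queries finds the well-founded model with probability o(1).

(b) Suppose that well-founded models of ordinary programs, or winning regions of Büchi games, can be computed in time O(N^{3/2−ε}), where 0<ε≤1/2. Then the puzzle of Section 6, which needs Ω(q³) queries to a random function, can be solved in time q^{3−2ε+o(1)} for *every* hash circuit of size q^{o(1)}.

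(c) For every normal program with hash gates and every hash function, O(N^{3/2}) queries suffice, if computation between queries is free.

**What is not proved.** The assumption behind Theorem 3(b) is that some concrete hash function makes one explicit puzzle about as hard as a random function does. This is an instance of the random-oracle heuristic, not a previously studied conjecture. Under it, the exponent for computing one well-founded model of an ordinary program lies between 3/2 and 2. We do not close that gap.

**Borrowed ideas.** Section 3 uses Cantor's nonblocking network [6] and the rollback of updates, a standard device for worst-case bounds [2]. The new step makes rollback work against amortized bounds. Hiding secrets in monotone functions follows Parys [18]. The puzzle combines Merkle's puzzles [17], the pointer function of Göös, Pitassi and Watson [14], and cheat sheets [1].

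## 2. Preliminaries

**Semantics.** A normal program P is a finite set of ground rules, whose bodies may contain negated atoms *not q*. Its size is the number of atom occurrences.

For a set X of atoms, the reduct P^X drops every rule containing *not q* with q∈X, and erases the remaining negative literals. Let GL(X) be its least model. In the well-founded model, the true atoms form the least fixed point of GL², and the non-false atoms form its greatest fixed point [19].

**Gates.** A gate has lists of input and output atoms, and a monotone map from sets of inputs to sets of outputs. It acts as a positive rule and is unchanged by reducts, as is usual for monotone aggregates. Its size, or arity, is the total length of its lists.

**Marked programs.** A marked program is a positive program in which some body atoms of ordinary rules carry a mark, written ✓q. Let Γ(X) be its least model when ✓q is read as "q∈X". Let W be the greatest fixed point of Γ. Then

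W = Γ(W), and X ⊆ Γ(X) implies X ⊆ W.

So W is the largest set of hypotheses that gets confirmed.

To obtain a normal program, replace ✓q by *not q′* and add the rule q′ ← *not q*, with q′ a new atom. On the original atoms GL² acts as Γ. Hence **W is the set of original atoms that are not false in the well-founded model.**

Without gates, W is also the winning region of a Büchi game of linear size. At an atom, Prover chooses a rule with that head, and Refuter then chooses a body atom. A player who cannot move loses. Prover wins an infinite play if it meets infinitely many marks. The definition of W is the standard fixed-point formula for this game [13].

**Bits.** A *bit* x is a pair of atoms x⁰, x¹, called its *rails*. A set of atoms gives x the *value* β if it contains x^β but not x^{1−β}. Negation swaps rails, constants are facts, and z = x∧y stands for the rules

z¹ ← x¹, y¹;  z⁰ ← x⁰;  z⁰ ← y⁰.

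A circuit of size s thus becomes O(s) positive rules, called a *block*. If all inputs have values, all outputs get the correct values. Moreover:

> (∧) If x has value 0, then x∧y has value 0, whichever rails of y are present.

A **hash gate** for a function H reads and writes lists of bits. If some input bit has no rail, it outputs nothing. Otherwise, if some input bit has both rails, it outputs all rails. Otherwise the input has a value z, and the gate outputs the value H(z). This map is monotone.

## 3. Proof of Theorem 1

By repeating list entries, assume n=2^ℓ. Let d≤s be the length of a.

### 3.1 The network

**Lemma 4 (Cantor).** There is a directed acyclic graph with n inputs, n outputs and O(nℓ²) edges with the following property. Given any vertex-disjoint input–output paths, call their vertices *busy* and all others *idle*. Then every idle input reaches every idle output through idle vertices.

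*Proof.* Take layers 0,…,2ℓ, each a copy of {0,1}^ℓ. For 1≤j≤ℓ, join strings in layers j−1 and j that agree outside coordinate j. Make the second half the mirror image of the first. Take ℓ+1 copies of this graph. Join input x to string x of layer 0 in every copy, and join the outputs to layer 2ℓ likewise.

An idle input x has a unique path to each of the (ℓ+1)n middle vertices. Consider a busy path from x′, and let j be the last coordinate where x′ differs from x. This path cannot meet the paths from x before layer j. So it blocks only middle vertices reachable from its own vertex in layer j, of which there are 2^{ℓ−j}.

There are 2^{j−1} such x′ for each j. Hence at most ℓn/2 middle vertices are blocked from x. The same holds for an idle output, so some middle vertex is available to both. ∎

### 3.2 The program

Every vertex v has d data bits D(v) and an atom ack(v). Number the inputs 1,…,n, and attach the items of B to the outputs. The rules are:

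- For each edge u→v, each rail of D(u) implies the same rail of D(v), and ack(u) ← ack(v).
- For each input e, each rail of D(e) has a rule with body ack(e−1). The atom ack(0) is a fact.
- At the output v of item b, a block computes φ(D(v),b). The 1-rail of its result implies ack(v).
- The *goal* ack(n) implies every atom.

The size is N=O(nsℓ²), and bodies have at most two atoms.

We use two operations, where e denotes the first idle input.

- **Ask(a)** deletes the d rules at input e for the rails that disagree with a.
- **Commit** may follow Ask(a) if some idle item b satisfies φ(a,b). It takes an idle path from e to b and makes it busy. It deletes the rules of every edge that touches this path but is not on it.

**Lemma 5.** After any sequence of committed Asks followed by Ask(a), all atoms are derivable if and only if some idle item b satisfies φ(a,b).

*Proof.* By induction, ack(t) is derivable for every t<e. Indeed, the t-th committed string travels along its path, is accepted, and the acknowledgement returns. So the rails of a are derivable at input e.

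Suppose an idle item accepts a. By Lemma 4 these rails reach it. By Lemma 4 again, its acknowledgement reaches the idle input n. Then every atom follows.

Suppose no idle item accepts a. Take ack(0), all atoms of busy vertices and their blocks, the rails of a at every idle vertex, and what the idle blocks derive from those rails. No edge joins a busy vertex to an idle one, and the rules at inputs after e need an idle acknowledgement. So this set is closed under all remaining rules. It omits the goal. ∎

Let τ=Õ(N^{2−ε}) bound the expected total update time, after reducing the error per answer to 1/(100n) by repetition.

### 3.3 Part (a)

Put p=n^{−ε/2}. For each a∈A in turn, do the following.

1. Test a directly against the busy items. If one accepts, go to the next a.
2. Run Ask(a), logging all memory writes. If some atom is underivable, answer no and stop.
3. With probability p, find the first idle witness by brute force and Commit along a canonically chosen path. Otherwise undo the Ask using the log.

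If the list is exhausted, answer yes.

Consider the ideal run, which executes the same operations but always branches on the correct answer. Fix the coins of step 3, one for each a. Then each Ask, together with the committed operations before it, is a fixed deletion sequence. So the real run agrees with the ideal run with probability at least 0.99. The ideal run is correct by Lemma 5.

Let t_a be the time of Ask(a) in the ideal run, or 0 if it is not executed. The coin of a is independent of t_a. The Asks whose coins come up, together with the Commits, form one legal deletion sequence that depends only on the coins. Hence

p · E[Σ t_a] = E[Σ coin_a · t_a] ≤ τ.

All Asks and rollbacks therefore cost O(τ/p) in expectation. The expected number of Commits is at most pn, so the remaining work costs Õ(τ+pnN). The total is Õ(n^{2−ε/2}s²). Stopping at a large constant times this bound proves (a).

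### 3.4 Parts (b) and (c)

Build a deletion sequence greedily. Call a string a *slow* if it has an idle witness and the expected time of Ask(a), after the current sequence, exceeds √τ. While a slow string exists, append its Ask and a Commit.

This sequence is defined by expectations, so it does not depend on the algorithm's random choices. By linearity of expectation it contains at most √τ Commits. Store the busy items and the memory of the algorithm after this sequence.

Given a query a, first test the busy items. If none accepts and idle items remain, run Ask(a) for at most 10√τ steps. Answer yes if it finishes and reports that all atoms are derivable, and answer no otherwise. Then roll back.

If a has no witness, this answers yes with probability at most 0.01. If a has an idle witness, then a is not slow. By Markov's inequality the answer is then yes with probability at least 0.89.

Take the majority of O(d) independent copies. By a union bound, some choice of all the random bits is correct for all 2^d queries, and we store that choice. The space is polynomial and the query time is Õ(s√τ). This proves (b).

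For (c), we use a fixed universal table, as in the reductions described in [12]. Let B={0,1}^ℓ, and let φ(a,b) evaluate the circuit described by a on input b. The data structure depends only on ℓ and σ. Its size is 2^{Cℓ}poly(σ) for some constant C≥1.

Put ℓ=⌊v/(2C)⌋ and use the data structure as advice. Make one query for each assignment to the other v−ℓ variables. The total time is 2^{v−εℓ/2}poly(σ). ∎

## 4. A sharing theorem

For Theorems 2 and 3, nobody is available to perform Commits. We make the semantics perform them.

A computation will run in r epochs. Each epoch consults a large tree of modules, but only a small subtree is needed to justify its result. The epochs share copies of the modules. An epoch obtains a copy on the *hypothesis* that it will need it. A later epoch obtains that copy only after a *derivation* that it was not needed.

**Tree systems.** Fix a rooted tree. Each node u has two lists of at most w bits, down_u and up_u. It also has a positive program M_u, possibly with gates, called its module.

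- M_u reads down_u, and up_v for each child v. These bits occur in no head of M_u.
- M_u defines up_u and, for each child v, the list down_v and one further bit use_v.
- All other atoms of M_u are private.

The root module may depend on the epoch.

Let T be a subtree containing the root. Take the union of its modules, and give down_root the value x. Its *boundary* consists of the rails of up_v for nodes v∉T whose parent is in T. Let L⁻ be the least model with no boundary rails as facts, and L⁺ the least model with all of them.

We say that **T settles x with result y** if, in both L⁻ and L⁺:

- up_root has value y;
- for every v whose parent is in T, use_v has value 1 if v∈T and value 0 otherwise.

**Periods.** For each node u, partition {1,…,r} into π_u intervals called periods. The periods of the root are singletons. Each period of a child is a union of at most g periods of its parent.

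**Theorem 6.** Suppose that T_e settles x_e with result x_{e+1}, for e=1,…,r. Suppose also that for every node v and period I of v, at most c epochs e∈I have v∈T_e. Then there is a marked program of size

O( Σ_u π_u (c·|M_u| + g c² w) )

whose set W gives a designated list of bits the value x_{r+1}. It is built directly from the modules, the periods, c and x_1, without knowledge of the subtrees T_e.

### Construction

For each non-root node u and each of its periods, make c numbered copies of M_u, called *units*. Make one root unit for each epoch. Write α(z) for the copy of atom α in unit z. Give each unit an extra bit busy(z).

For root units, busy¹ is a fact. The first root unit receives x_1 as facts. Each later root unit copies its input rails from the output rails of the preceding one.

For each node v with parent u, and each period I of v, build a *switch*. Its *servers* y_1,…,y_c are the units of v for I. Its *callers* z_1,…,z_m are the units of u whose periods lie in I, ordered by period and then by number. Thus m≤gc.

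The switch has the following rules, for 1≤i≤m and 0≤t≤c. Rules involving link(i,c) or the index c+1 are omitted.

1. req_i = busy(z_i) ∧ use_v(z_i).
2. cnt(0,0) is a fact, and
   - cnt(i,t) ← cnt(i−1,t), req_i⁰;
   - cnt(i,t+1) ← cnt(i−1,t), req_i¹.
3. link(i,t) ← cnt(i−1,t), ✓req_i¹.
4. busy¹(y_{t+1}) ← link(i,t), and busy⁰(y_s) ← cnt(m,t) for t<s≤c.
5. α(y_{t+1}) ← α(z_i), link(i,t), for each rail α of down_v.
6. α(z_i) ← α(y_{t+1}), cnt(i−1,t), for each rail α of up_v.

Only rule 3 contains a mark. The size bound is immediate.

### Correctness

For u∈T_e, *assign* to epoch e the first unit of u, in the period containing e, that is not assigned to an earlier epoch. One exists by the hypothesis on c. Units that are never assigned are *spare*.

The *intended* value of busy is 1 on assigned units and 0 on spare units. In a switch for v, the intended value of req_i is 1 exactly when z_i is assigned to an epoch e with v∈T_e.

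Since W=Γ(W), rules 2 and 3 give the following by induction on i.

> (★) Suppose req_1,…,req_j have their intended values in W. Then for i≤j, W contains cnt(i,t) exactly when t of the first i requests are 1. It contains link(i,t) exactly when it contains cnt(i−1,t) and req_i is 1.

Call a unit *old at e* if it is assigned to an epoch before e, or is spare with a period ending before e. We prove the following by induction on e.

> In W, root unit e has input value x_e, and all units old at e have their intended busy and req values.

For e=r+1, read the first clause as referring to the output of root unit r. The case e=1 is trivial. Assume the claim for e.

Let v∈T_e be a non-root node, and consider its switch for the period containing e. Let z_i be the caller assigned to e. All earlier callers are old. By (★), W contains cnt(i−1,t) for exactly one t, namely the number of earlier epochs in this period whose subtrees contain v. So y_{t+1} is the unit of v assigned to e. Below, i and t have this meaning in each such switch.

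**Step 1: the intended atoms are in W.** Let Z consist of the rails req_i¹ of these switches. Under the hypotheses W∪Z we can derive all of W, and then every link(i,t). Rules 5 and 6 now connect the units of epoch e as in T_e, and these units obtain busy¹. So we derive their copy of L⁻, and then their intended req rails.

In particular W∪Z ⊆ Γ(W∪Z). Hence Z⊆W, and everything just derived lies in W.

**Step 2: the unintended atoms are not in W.** Let U consist of:

- in each such switch, the atoms cnt(i′,t′) with i′≥i and t′≤t, and the atoms link(i′,t) with i′>i;
- busy⁰ and the unintended req rails of the units of epoch e;
- the module atoms of those units that lie outside L⁺.

We check that, under the hypotheses W, nothing in U is derived in one step from W∖U.

- An atom cnt(i,t′) with t′≤t needs either req_i⁰, which is in U, or cnt(i−1,t′−1), which is not in W.
- Each other counter or link in U needs a counter in U. So does busy⁰(y_{t+1}). At the root, busy⁰ has no rule.
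- An unintended req rail needs busy⁰ or an unintended use rail. The latter lies outside L⁺ because T_e settles x_e.
- Rules and gates inside a module cannot leave L⁺, by monotonicity.
- Rule 5 feeds y_{t+1} through the atoms link(i′,t). For i′>i these are in U. For i′<i they are not in W, since otherwise (★) would make the count before z_i at least t+1. So only z_i feeds y_{t+1}, and it supplies only rails in L⁺.
- For a child v∈T_e, rule 6 feeds z_i only from y_{t+1}, again within L⁺. For a child outside T_e, all rails of up_v belong to L⁺.
- The input of the root unit has value x_e by the induction hypothesis.

Thus W∖U is closed. Since W=Γ(W) is the least closed set, W∩U is empty.

Steps 1 and 2 give the units of epoch e their intended values. They also give the output of root unit e the value x_{e+1}.

**Step 3: spare units whose period ends at e.** Proceed from the root downwards. In a switch whose period ends at e, every caller has already been treated. By (★) and rule 4, each spare server has busy⁰ and lacks busy¹. By (∧), its own requests have value 0.

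This completes the induction. ∎

## 5. Proof of Theorem 2

Both query lower bounds use the following lemma. We fix the algorithm's coins throughout.

**Lemma 7.** An algorithm with an oracle must output the last of the keys x_1,…,x_{r+1}. Suppose there is a simulated oracle that passes through epochs 1,…,r and has these properties.

1. The two oracles agree until the algorithm, during some epoch e, names a key x_{e′} with e′>e.
2. In the simulation, each query, and the output, does so with probability at most 2^{−λ}.
3. In the simulation, conditional on the earlier history, an epoch ends within its first Q queries with probability at most 1/2.

Then an algorithm making at most rQ/4 queries succeeds with probability at most exp(−r/8)+(rQ+1)2^{−λ}.

*Proof.* Unless it names a key early, a successful algorithm finishes all epochs. Its budget then forces at least 3r/4 epochs to end within Q queries each. By Azuma's inequality this has probability at most exp(−r/8). ∎

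**Parameters.** Fix an integer C>max(2, 2/ε), and let k be large. Put

b=k^C, g=b/k, h=⌊k/(3 log₂ b)⌋, n=b^h, r=g^h=n^{1−1/C}.

Then n≤2^{k/3} and k=Θ(log n). Use the complete b-ary tree of height h. Nodes of depth j have periods of length g^j, so

Σ_u π_u = r Σ_{j≤h} k^j ≤ 2n.

**Secrets.** Independently for each epoch e, grow T_e from the root by giving each of its internal nodes k uniformly random children. Give each non-root node of T_e a random secret bit for that epoch. The key x_e consists of the number e and k random bits. Only x_1 is public.

A node of depth j lies in T_e with probability g^{−j}. So the number of epochs in one of its periods that use it has mean 1, and exceeds k with probability at most 1/k!. Hence c=k works for all nodes and periods with probability 1−o(1).

**Modules.** Each module copies the key that it receives to its children, and contains one gate. The gate reads the key and one bit from each child. It writes up_u and the use bits.

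As with hash gates, it outputs nothing if a key bit has no rail, and otherwise outputs everything if a key bit has both rails. Now suppose that the key has a value x. Let S be the set of rails present among the 2b rails from the children.

The *default* behaviour is as follows. A leaf outputs 0. An internal node outputs all rails if |S|≥b, and none otherwise.

The default is overridden when x=x_e and u∈T_e. A leaf then outputs its secret bit. For an internal node, the *right* outputs are its secret bit (x_{e+1} at the root) and the values use_v=[v∈T_e]. Let R be the k rails that encode the secret bits of its children in T_e, and let R′ be the k opposite rails. The gate outputs

- the right rails if |S|≥b or R⊆S;
- the wrong rails if |S|≥b and S∩R′≠∅.

Every gate is monotone and has arity O(b).

By induction from the leaves, T_e settles x_e with result x_{e+1}. Indeed, whatever the boundary supplies, each internal node of T_e sees R⊆S and S∩R′=∅. Theorem 6 gives a program of size N=n·polylog n whose well-founded model reveals x_{r+1}.

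**Lower bound.** In epoch e, the simulation reveals x_e and all secrets of earlier epochs. It answers by default on keys numbered above e.

The epoch ends at the first *hit*. This is a query with key x_e that is either made at a leaf of T_e, or receives a non-default answer. Until then, the answers are independent of the secrets of epoch e and of all later keys. So conditions 1 and 2 of Lemma 7 hold with λ=k. Moreover, the queries up to the first hit follow a sequence that does not depend on these secrets.

A fixed leaf query is a hit with probability at most 1/r. A fixed internal query is a hit only if R lies in a given set of at most b rails, or R′ does. Conditional on u∈T_e, each of R and R′ is uniform among 2^k·binom(b,k) sets. At most binom(b,k) of these lie within b given rails. So the probability is at most 2^{−k}≤1/r.

Condition 3 therefore holds with Q=r/2. By Lemma 7, an algorithm making r²/8=n^{2−2/C}/8 evaluations succeeds with probability o(1). Since 2/C<ε, the theorem follows. ∎

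The key has O(log N) bits, so the bound also holds for deciding a single atom. The same remark applies to Theorem 3(b).

## 6. Proof of Theorem 3(a) and (b)

### The puzzle

Let q=2^ℓ, r=q and λ=10ℓ. The function H(e,x,i,j) has λ-bit values. Choose a random public key x_1 of λ bits. For e=1,…,r, do the following.

1. Consider the q×q table F_e(i,j)=H(e,x_e,i,j), for 1≤i,j≤q.
2. Choose a random row i*, and a random column p_i for every row i.
3. Publish the *targets* θ_i=F_e(i,p_i) for i≠i*, and a fresh random target θ_{i*}.
4. Let x_{e+1} be the XOR of all entries of row i*.
5. Put m_i=p_i for i≠i*, and m_{i*}=0. Publish the ciphertexts γ_i = m_i ⊕ H(e+1,x_{e+1},i,0).

The task is to find x_{r+1}.

Generating the puzzle takes O(q²) hash evaluations. For any H, with probability at least 1−q²2^{−λ}, row i* is in every epoch the only row that does not contain its target. In that case O(q³) evaluations solve the puzzle.

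**Lemma 8.** For random H, an algorithm making at most q³/64 queries solves the puzzle with probability o(1).

*Proof.* We can sample the same distribution as follows. Choose all targets and ciphertexts uniformly. In each epoch choose i* and the p_i, put θ_i in cell (i,p_i) for i≠i*, and fill all other cells uniformly. This determines the keys. Define H on the tables and pads accordingly, and elsewhere by an independent random function H₀.

Call (i*,p_{i*}) the *secret cell* of the epoch. During epoch e, the simulation answers from H₀ whenever the first argument exceeds e. The epoch ends when its secret cell is queried, and x_{e+1} is then revealed.

An unqueried secret cell is uniform given the algorithm's view, and hence so is the key that it contributes to. So conditions 1 and 2 of Lemma 7 hold, where a query names x_{e′} if it begins with (e′,x_{e′}).

For condition 3, put Q=q²/16. Modify the current table by placing θ_{i*} in the secret cell too. This does not change the time at which that cell is first queried. The modified table is independent of i*. So the probability of ending within Q queries is 1/q times the expected number of rows i whose cell (i,p_i) is among the first Q queries.

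At most q/4 rows receive more than q/4 of these queries. For each row i, the probability that (i,p_i) is among the first q/4 cells queried in that row is at most 1/4. To see this, remove the planted entry from row i: the run is unchanged until that cell is queried, and is now independent of p_i.

The expected number of rows is therefore at most q/2. Lemma 7 applies. ∎

### The program

The root of the tree has q children, one for each row. Each of them is the root of a complete binary tree whose leaves are the q cells of that row. A node at distance j below a row node has periods of length 2^j. Thus g=2 and Σ_u π_u=O(q²ℓ).

Below the root, each node receives (e,x,θ,m) and returns a *flag* bit and a λ-bit *digest*. Each formula below is a separate block, so flags and digests do not wait for m.

- **Leaf (i,j)** returns the digest H(e,x,i,j). Its flag is 1 if this differs from θ.
- **An inner node** passes (e,x,θ,m) down. It returns the AND of its children's flags and the XOR of their digests. It sets use_v=1 exactly when m=0 or column m lies under v.
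- **The root of epoch e** receives x, and sets all its use bits to 1. It sends (e,x,θ_i) to row i. It computes and returns the bitwise disjunction x′ = ⋁_i (flag_i ∧ digest_i). It also sends m = γ_i ⊕ H(e+1,x′,i,0) to row i.

Let T_e consist of the root, the whole tree of row i*, and the path to cell (i,p_i) in every other row.

We check that T_e settles x_e. Row i* has no boundary, and returns flag 1 and digest x_{e+1}. In every other row, the chosen leaf has flag 0. By (∧), the flag of that row is 0 whatever the boundary supplies, and so is its contribution to x′. Hence x′ has value x_{e+1} in both L⁻ and L⁺. Each m_i is then decrypted correctly, so the use bits describe T_e.

A node at distance j below a row node lies in T_e with probability at most 2^{−j}+1/q, independently for different epochs. The number of epochs that use it in one period thus has mean at most 2. It exceeds λ with probability at most 2^λ/λ!. So c=λ works everywhere with probability 1−o(1).

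Theorem 6 gives a program of size N=q²·polylog q. It is built from the public puzzle alone, and its well-founded model reveals x_{r+1}. Lemma 8 now proves (a).

For (b), let H be any circuit of size q^{o(1)}, and replace each hash gate by its block. The correctness argument did not use the randomness of H. We obtain an ordinary marked program of size q^{2+o(1)}, and hence a normal program and a Büchi game of that size. Solving either one solves the puzzle with probability 1−o(1). ∎

## 7. Proof of Theorem 3(c)

Along an increasing sequence of atom sets, the input of a hash gate takes at most one value. Hence:

> (†) The least models of an increasing sequence of reducts can all be computed by one derivation with at most N queries.

Let At be the set of atoms. Maintain a set F of false atoms, initially empty, and put

X=GL(At∖F), Δ=At∖(F∪GL(X)).

The map F ↦ At∖GL²(At∖F) is monotone, and its least fixed point is the set of false atoms. We may therefore add any subset of Δ to F. This preserves F∩GL(X)=∅, and we are done when Δ is empty (compare [15]). By (†), maintaining X costs at most N queries in total.

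Call a nonempty set U⊆At∖F *unfounded for H′* if no rule of P^X and no gate, evaluated with H′, derives an atom of U in one step from At∖(F∪U). For the true function H, a nonempty Δ is unfounded, and every unfounded set lies in Δ.

The *weight* of U is |U| plus the number of gates with an output in U. Checking U takes at most that many queries. The weights of disjoint sets sum to O(N).

**Algorithm.** Put K=⌈√N⌉. A *candidate* is a set of weight at most K that is unfounded for some H′ consistent with the answers so far. A *step* takes an inclusion-maximal candidate, makes all the queries needed to check it, and adds it to F if it is unfounded for H.

A *phase* performs K steps, or fewer if no candidate remains. It then computes Δ outright and adds it to F. The algorithm stops if this Δ is empty. Each phase costs O(N) queries, so it remains to show that there are O(√N) phases.

**Heavy phases.** Call a phase heavy if Δ has weight above K at some moment in it. All of that set is in F by the end of the phase. So there are O(N/K) heavy phases.

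**Other phases.** In any other phase except the last, Δ is always a candidate, so all K steps are performed. At most N steps succeed in the whole run. We show that at most N steps fail in these phases.

The reducts P^X decrease during the run. Apply (†) to them in reverse order. This gives a single derivation that passes through all the sets GL(X), and that queries a set Z of at most N points.

Let U be a failed candidate, unfounded for H′. Then U≠Δ, and by maximality U is not a proper subset of Δ. So U meets GL(X).

Consider the first atom of U produced by the derivation. It is produced from a subset of At∖(F∪U). An ordinary rule cannot do this, because U is unfounded for H′. So a hash gate does it.

In At∖(F∪U), every input bit of this gate has a rail. None has both, since otherwise the gate would output everything under H′ too. So its input has the same value z there as in the derivation. It follows that z∈Z and H′(z)≠H(z).

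Thus z had not been queried before, and checking U queries it now. Each failure uses a new point of Z, so there are at most N failures. The number of these phases is therefore at most 2N/K+1. ∎
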